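\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\K}{\mathbb{K}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ox}{\otimes}
\newcommand{\ds}{\dotplus}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\wT}{\widetilde{T}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tri}{Tri}
\DeclareMathOperator{\Sim}{Sim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
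\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The magic square over an arbitrary commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tits's construction of the exceptional Lie algebras divides by $2$ and $3$,
and the triality construction of Barton and Sudbery fails in characteristic
$2$. We give versions of the Tits, triality and Vinberg constructions which
involve no division. We prove that they define isomorphic Lie algebras over
every commutative ring, with no assumption of non-degeneracy or finiteness.
For composition algebras the result is the Lie algebra of an adjoint
semisimple group scheme of the type shown in the magic square. The only
exception is the corner $A_1$ at the prime $2$, and this is unavoidable. In
particular, any octonion algebra and any Albert algebra over any ring give a
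Lie algebra of type $E_8$ with an explicit bracket.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Chevalley basis shows that every complex simple Lie algebra is defined
over the integers. The usual octonionic descriptions of the exceptional
algebras do not have this property. Tits \cite{Tits} starts from a
composition algebra $\K$ and a cubic Jordan algebra $\J$ and puts a bracket on
\begin{equation}\label{old1}
\Der\K\ds(\K'\ox\J')\ds\Der\J,
\end{equation}
where the primes denote traceless parts; in doing so he divides by $2$ and
$3$. Taking $\J$ to be an algebra $H_3(\K_2)$ of hermitian matrices gives the
magic square. Barton and Sudbery \cite[Theorem 4.4]{BS} explained the
symmetry of the square over the real numbers by proving that its entries are
isomorphic to Lie algebras of the form
\begin{equation}\label{old2}
\Tri\K_1\oplus\Tri\K_2\ds 3(\K_1\ox\K_2).
\end{equation}
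They also proved the isomorphism with Vinberg's matrix model \cite{OV}. The
purpose of this paper is to obtain all three constructions, and the
isomorphisms between them, with no restriction on the ring of scalars.

The model \eqref{old2} was also found by Landsberg and Manivel \cite{LM}.
Elduque \cite{Eld} extended it to symmetric composition algebras over fields
of characteristic different from $2$, and Holland and Sparling \cite{HS}
treat pairs of trialities under the same restriction. The comparison with
\eqref{old1} needs characteristic different from $3$ as well; see the survey
\cite{EldS}. Allison and Faulkner \cite{AF} have a construction from three
copies of a structurable algebra which subsumes \eqref{old2}; its part of
degree zero consists of operators on the whole structurable algebra. Over an
arbitrary ring, De Medts and Wiedemann \cite{DW} construct a $G_2$-graded Lie
algebra from a cubic norm pair, which is the counterpart of \eqref{old1} for
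\emph{split} octonions, and Faulkner \cite{Fau} obtains forms of $E_6$, $E_7$
and $E_8$ from modules of rank $9$. Alsaody and Desmet \cite{AD} study $E_8$
through Brown algebras over rings containing $\frac16$. Tits's construction
can also be viewed as twisting by a subgroup $G_2\times F_4$ of $E_8$
\cite[\S7]{Gar}, but this does not supply a bracket. We know of no earlier
formula for the Tits bracket which is valid for general $\K$ and $\J$ in
characteristic $2$.

Our method is to replace the direct sums \eqref{old1} and \eqref{old2} by
subquotients. We take triples $(S,a\ox x,B)$ in which the middle term ranges
over the whole of $\K\ox\J$. The operators $S$ on $\K$ and $B$ on $\J$ fail
to be derivations by amounts equal to the two partial traces of the middle
term. The bracket of $(S,a\ox x,B)$ with $(S',b\ox y,B')$ is the obvious one
plus
\[
\big(\tr(x\times y)\,[a,b,\,\cdot\,],\;\; -\bar ab\ox x\circ y,\;\;
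-n(a,b)V_{x,y}\big).
\]
Factoring out some trivial triples gives an algebra $T(\K,\J)$, which is
\eqref{old1} when $6$ is invertible. Over every commutative ring we prove the
following.
\begin{enumerate}
\item $T(\K,\J)$ is a Lie algebra for every alternative algebra $\K$ of
degree $2$ with a multiplicative norm and every cubic Jordan algebra $\J$.
The norms may be degenerate and the modules need not be projective or
finitely generated (Theorem \ref{thm:Tits}).
\item In the same generality, $T(\K_1,H_3(\K_2))$ is isomorphic to a triality
model and to a matrix model, both symmetric in $\K_1$ and $\K_2$ (Theorems
\ref{thm:iso} and \ref{thm:Vin}).
\item For composition algebras and forms of their hermitian matrix algebras,
$T(\K,\J)$ is the Lie algebra of an adjoint semisimple group scheme of the
expected type, in all fifteen entries other than the corner $A_1$ (Theorem
\ref{thm:group}). In characteristic $2$ no triality model can give the corner.
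\end{enumerate}

Section \ref{sec:not} fixes notation. Section \ref{sec:Tits} contains the
Tits construction and Section \ref{sec:sym} the two symmetrical
constructions. In Section \ref{sec:rows} we recover the derivation, structure
and conformal algebras as rows of the square, and in Section \ref{sec:types}
we identify the entries. We do not discuss the symmetry of the squares of
$n\times n$ matrices with $n\ne3$. The identities in alternative algebras on
which the calculations depend are proved in an appendix.

\section{Algebras and notation}\label{sec:not}

Throughout, $\Phi$ is a commutative ring with identity. As in \cite{BS},
$\ds$ denotes a direct sum of modules and $\oplus$ a direct sum of Lie
algebras. For a quadratic map $q$ we put $q(x,y)=q(x+y)-q(x)-q(y)$. A
\emph{form} of an algebraic structure is one which becomes isomorphic to it
over some faithfully flat, finitely presented $\Phi$-algebra.

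By a \emph{conic algebra} we mean a unital alternative $\Phi$-algebra $\K$
with a quadratic form $n$ such that
\[
n(1)=1,\qquad n(ab)=n(a)n(b),\qquad a^2-t(a)a+n(a)1=0,
\]
where $t(a)=n(a,1)$. (These are the multiplicative conic alternative algebras
of \cite{GPR}.) Put $\bar a=t(a)1-a$. We use freely the standard consequences
\cite[Ch.~IV]{GPR}
\begin{gather*}
\overline{ab}=\bar b\bar a,\qquad \bar a(ab)=n(a)b=(ba)\bar a,\qquad
n(ab,c)=n(b,\bar ac)=n(a,c\bar b),\\
n(a,b)=t(\bar ab)=t(a)t(b)-t(ab),\qquad n(ab,b)=n(ba,b)=t(a)n(b).
\end{gather*}
The commutator $[a,b]$ and the associator $[a,b,c]=(ab)c-a(bc)$ have trace
zero. Besides the left and right multiplications $L_a$ and $R_a$ we need
\[
C_au=[a,u],\qquad E_{a,b}u=[a,b,u].
\]

\begin{defn}
For $S\in\End\K$ and $c\in\K$ we write $S\sim c$, and call $c$ a
\emph{companion} of $S$, if for all $u,v\in\K$
\[
S(uv)=(Su)v+u(Sv)+[c,u,v],\qquad n(Su,u)=0.
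\]
\end{defn}

This is an infinitesimal version of the pseudo-automorphisms of loop theory
\cite{Bruck}. It implies $S1=0$, $t(Su)=0$ and $S\bar u=\overline{Su}$.
Adding a scalar to $c$ does not affect the condition.

The split octonion algebra $\K^{(8)}$ has a basis $p^\pm,u^\pm_l$
($l\in\Z/3$) whose non-zero products are
\begin{equation}\label{Zorn}
\begin{gathered}
p^\pm p^\pm=p^\pm,\qquad p^\pm u_l^\pm=u_l^\pm=u_l^\pm p^\mp,\qquad
u_l^\pm u_l^\mp=-p^\pm,\\
u_l^\pm u_{l+1}^\pm=u_{l+2}^\mp=-u_{l+1}^\pm u_l^\pm .
\end{gathered}
\end{equation}
The pairs $(p^+,p^-)$ and $(u_l^+,u_l^-)$ are mutually orthogonal hyperbolic
pairs for $n$. Let $\K^{(4)}$, $\K^{(2)}$ and $\K^{(1)}$ be the subalgebras
spanned by $\{p^\pm,u_1^\pm\}$, $\{p^\pm\}$ and $\{1\}$. A \emph{composition
algebra of rank $r$} is a form of $\K^{(r)}$; this agrees with the usual
definition \cite[Ch.~IV]{GPR}. For $r=8$ it is an \emph{octonion algebra}.

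A \emph{Jordan algebra} $\J$ means a unital quadratic Jordan algebra
\cite{Jac}, with the notation
\[
\{xyz\}=V_{x,y}z=U_{x,z}y,\qquad x\circ y=V_xy=\{x1y\},\qquad
V_x=V_{x,1}=V_{1,x}.
\]
For matrices over an associative ring, $U_xy=xyx$ and $x\circ y=xy+yx$. We
need the identities
\begin{equation}\label{J1}
V_{x,y}+V_{y,x}=V_{x\circ y},\qquad \cyc V_{x,y\circ z}=\cyc V_{\{yxz\}},
\end{equation}
the second being the linearisation of $V_{x,x^2}=V_{x^3}$.

We suppose that $\J$ is given with a \emph{trace form}, that is, a symmetric
bilinear form such that $\la V_{x,y}z,w\ra=\la z,V_{y,x}w\ra$. The zero form
is allowed. Put
\[
\tr x=\la x,1\ra,\qquad s(x,y)=\tr x\,\tr y-\la x,y\ra.
\]
Then $\la x\circ y,z\ra$ is totally symmetric and $\tr(x\circ y)=2\la x,y\ra$.
Define
\begin{align*}
N(x,y,z)&=\tr x\,\tr y\,\tr z+\la x\circ y,z\ra-\cyc\tr(x)\la y,z\ra,\\
\chi(x,y,z)&=\cyc\big(\{yxz\}-\tr(x)\,y\circ z+s(y,z)x\big)-N(x,y,z)1.
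\end{align*}

For $B\in\End\J$ put $B^*=V_{B1}-B$. The \emph{structure algebra} $\Str\J$
consists of the maps $B$ such that, for all $x,y\in\J$,
\begin{equation}\label{Str}
BU_x+U_xB^*=U_{Bx,x},\qquad \la Bx,y\ra=\la x,B^*y\ra.
\end{equation}
It is a Lie algebra containing $\id$ and all $V_{x,y}$, and
$V_{x,y}^*=V_{y,x}$. Evaluating \eqref{Str} at $1$ and linearising gives
\begin{gather}
B(x^2)=Bx\circ x-U_x(B1),\qquad
B(y\circ z)=By\circ z+y\circ Bz-\{y,B1,z\},\label{J2}\\
[B,V_{y,z}]=V_{By,z}-V_{y,B^*z},\qquad \tr(By)=\la B1,y\ra.\label{J3}
\end{gather}
We write $\Der\J=\{B\in\Str\J:B1=0\}$ and $\Der\K=\{S:S\sim0\}$. Thus
derivations are required to preserve the given forms.

A \emph{cubic norm structure} is a module with an element $1$, a quadratic map
$x\mapsto x^\sharp$ with linearisation $x\times y$, and a cubic form $N$, such
that in all scalar extensions
\begin{gather*}
N(1)=1,\qquad 1^\sharp=1,\qquad x^{\sharp\sharp}=N(x)x,\\
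\partial_yN(x)=\la x^\sharp,y\ra,\qquad 1\times x=\tr(x)1-x,
\end{gather*}
where $\la x,y\ra=\partial_xN(1)\,\partial_yN(1)-\partial_x\partial_yN(1)$. By
McCrimmon's theorem (\cite{McC}, \cite[Ch.~VI]{GPR}), the formula
\begin{equation}\label{U}
U_xy=\la x,y\ra x-x^\sharp\times y
\end{equation}
defines a Jordan algebra, called a \emph{cubic Jordan algebra}, in which
\[
x^\sharp=x^2-\tr(x)x+\tr(x^\sharp)1,\qquad
x^3-\tr(x)x^2+\tr(x^\sharp)x-N(x)1=0.
\]
Here $\la\,,\ra$ is a trace form, $\tr1=3$, $s(x,y)=\tr(x\times y)$ and
$N(x,y,z)=\la x\times y,z\ra$. The full linearisation of the cubic equation is
therefore $\chi=0$.

\section{The Tits construction without division}\label{sec:Tits}

We write a general element of $\K\ox\J$ as $m=a\ox x$, with the summation sign
understood. A pair $(S,B)$ of operators acts on $\K\ox\J$ as $S\ox1+1\ox B$.

\begin{defn}
Let $\wT(\K,\J)$ be the module of triples
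$(S,a\ox x,B)\in\End\K\ds(\K\ox\J)\ds\Str\J$ such that
\[
S\sim\tr(x)a,\qquad B1=t(a)x.
\]
Let $I$ be the span of the triples
\[
\nu_1(a)=(-C_a,\;a\ox1,\;t(a)\id),\qquad \nu_2(x)=(0,\;1\ox x,\;V_x),
\]
and put $T(\K,\J)=\wT(\K,\J)/I$. The bracket is
\begin{multline}\label{bracket}
[(S,m,B),(S',m',B')]\\
=\big([S,S'],\;(S,B)m'-(S',B')m,\;[B,B']\big)+\beta(m,m'),
\end{multline}
where
\[
\beta(a\ox x,b\ox y)=\big(s(x,y)E_{a,b},\;-\bar ab\ox x\circ y,\;
-n(a,b)V_{x,y}\big).
\]
\end{defn}

\begin{theorem}\label{thm:Tits}
Let $\K$ be a conic algebra and $\J$ a Jordan algebra with a trace form, over
any commutative ring. Suppose that $\K$ is associative or that $\tr1=3$. Then
\eqref{bracket} defines an alternating product on $T(\K,\J)$. If
$\xi_1,\xi_2,\xi_3$ have middle terms $a\ox x$, $b\ox y$, $c\ox z$, then
\begin{equation}\label{Jacobiator}
\cyc[\xi_1,[\xi_2,\xi_3]]=-\big(0,\;[a,b,c]\ox\chi(x,y,z),\;0\big).
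\end{equation}
Hence $T(\K,\J)$ is a Lie algebra whenever $\K$ is associative or $\J$ is a
cubic Jordan algebra. If $\K$ is an octonion algebra, $T(\K,\J)$ is a Lie
algebra if and only if $\chi=0$.
\end{theorem}

\begin{proof}
We have $I\subseteq\wT$ by Lemma \ref{lem:alt}(a). Let $\xi=(S,a\ox x,B)$ and
$\xi'=(S',b\ox y,B')$ lie in $\wT$, and put $d=\tr(x)a$ and $d'=\tr(y)b$.

\medskip
\textbf{1.} \emph{$\wT$ is closed under the bracket.} Write
$[\xi,\xi']=(S'',m'',B'')$. Since $t$ vanishes on the images of $S$ and $S'$,
\[
(t\ox1)m''=[B,B']1-n(a,b)\,x\circ y=B''1.
\]
By \eqref{J3} and Lemma \ref{lem:conic}(a),
\begin{align*}
(1\ox\tr)m''&=Sd'-S'd+\la x,y\ra\big(t(a)b-t(b)a-2\bar ab\big)\\
&=Sd'-S'd+\la x,y\ra\big([a,b]-n(a,b)1\big).
\end{align*}
This is a companion of $S''=[S,S']+E_{d,d'}-\la x,y\ra E_{a,b}$ by Lemma
\ref{lem:alt}(a),(c).

\medskip
\textbf{2.} \emph{The bracket is alternating modulo $I$.} For pure tensors,
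\eqref{J1} gives
\begin{gather*}
\beta(a\ox x,a\ox x)=-n(a)\nu_2(x\circ x),\\
\beta(a\ox x,b\ox y)+\beta(b\ox y,a\ox x)=-n(a,b)\nu_2(x\circ y).
\end{gather*}

\textbf{3.} \emph{$I$ is an ideal.} By \eqref{J3},
$[B',V_x]=V_{B'x}-t(b)V_{x,y}$. Hence
\[
[\nu_2(x),\xi']=-\nu_2(B'x).
\]
The relation $S'\sim d'$ gives $[S',C_a]=C_{S'a}-2E_{a,d'}$, while
$s(1,y)E_{a,b}=2E_{a,d'}$ under either hypothesis. Using Lemma
\ref{lem:conic}(a) for the middle term, we obtain
\[
[\nu_1(a),\xi']=-\nu_1(S'a)-\nu_2(n(a,b)y).
\]

\textbf{4.} \emph{The Jacobi identity.} Let $\xi_i$ have operator part
$P_i=(S_i,B_i)$ and middle term $m_i$. Write $\beta_0$ for the operator part
of $\beta$ and $\beta_1$ for its middle term, and let $P_1$ act on operators
by commutation. In the left-hand side of \eqref{Jacobiator} the terms not
involving $\beta$ cancel. By step 2, the remainder is congruent modulo $I$ to
the cyclic sum of
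\begin{multline*}
Z=P_1\beta(m_2,m_3)-\beta(P_1m_2,m_3)-\beta(m_2,P_1m_3)\\
+\beta(m_1,\beta_1(m_2,m_3))-\beta_0(m_2,m_3)m_1.
\end{multline*}
Put
\[
w=[a,b,c],\quad \pi=\tr x\,\tr y\,\tr z,\quad \tau=\la x\circ y,z\ra,\quad
\rho_x=\tr(x)\la y,z\ra,
\]
and define $\rho_y,\rho_z$ similarly. Since $B_1+B_1^*=t(a)V_x$, we have
\[
s(B_1y,z)+s(y,B_1z)=t(a)(\rho_y+\rho_z-\tau).
\]
Using this, $S_1\sim\tr(x)a$, Lemma \ref{lem:alt}(d) and
\eqref{J1}--\eqref{J3}, we find that the three components of $Z$ are
\begin{align*}
Z^{(1)}&=(\pi-\rho_x)(C_w+E_{a,[b,c]})+t(a)(\tau-\rho_y-\rho_z)E_{b,c}
+(\tau-2\rho_x)E_{a,\bar bc},\\
Z^{(2)}&=w\ox\big(\tr(x)\,y\circ z-s(y,z)x\big)+t(a)\bar bc\ox\{yxz\}\\
&\qquad+n(b,c)a\ox\{yzx\}+\bar a(\bar bc)\ox\big(\{xyz\}+\{xzy\}\big),\\
Z^{(3)}&=t(a)n(b,c)V_{y,x\circ z}+n(a,\bar bc)V_{x,y\circ z}.
\end{align*}

In $\cyc Z^{(1)}$ we collect terms, using Lemmas \ref{lem:alt}(b) and
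\ref{lem:conic}(a). The coefficients are
\begin{align*}
\pi:&\quad 3C_w+\cyc E_{a,[b,c]}=C_w,\\
\tau:&\quad \cyc\big(t(a)E_{b,c}-t(b)E_{c,a}-E_{a,bc}\big)=C_w,\\
\rho_x:&\quad -C_w+E_{a,\;t(b)c-t(c)b-2\bar bc-[b,c]}=-C_w.
\end{align*}
Thus $\cyc Z^{(1)}=N(x,y,z)C_w$.

Let $\kappa$ be the cyclically invariant scalar of Lemma \ref{lem:conic}(b),
and put $v=\cyc\{yxz\}$. In $\cyc Z^{(2)}$ the coefficient of $\{yxz\}$ is
\[
t(a)\bar bc+n(c,a)b+\bar b(\bar ca)+\bar c(\bar ab)=\kappa1-w,
\]
so that
\[
\cyc Z^{(2)}=\kappa\,1\ox v-w\ox\big(\chi(x,y,z)+N(x,y,z)1\big).
\]
In $\cyc Z^{(3)}$ the coefficient of $V_{x,y\circ z}$ is
$n(a,\bar bc)+n(a,b)t(c)=\kappa$, so this sum is $\kappa V_v$ by \eqref{J1}.
Altogether
\[
\cyc Z=\kappa\,\nu_2(v)-N(x,y,z)\,\nu_1(w)-(0,\;w\ox\chi(x,y,z),\;0),
\]
which proves \eqref{Jacobiator}.

\medskip
\textbf{5.} \emph{Necessity.} Let $\K$ be an octonion algebra and suppose that
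the Jacobi identity holds. By Lemma \ref{lem:alt}(a), $\wT$ contains all
triples $(-\tr(x)E_{a,b},[a,b]\ox x,0)$. Hence $(0,w\ox\chi(x,y,z),0)\in I$
whenever $w$ is an associator of three commutators. By \eqref{Zorn} and
descent, $C_a=0$ only for $a\in\Phi1$. So $w\ox\chi(x,y,z)$ vanishes in
$(\K/\Phi1)\ox\J$. This multilinear condition persists over a faithfully flat
extension which splits $\K$. There $u_l^\pm=[p^\pm,u_l^\pm]$, and we may take
$w=[u_1^+,u_2^+,u_1^-]=u_2^+$. Therefore $\chi=0$.
\end{proof}

Suppose now that $6$ is invertible and $\tr1=3$. Then each class in $T(\K,\J)$
has exactly one representative with middle term in $\K'\ox\J'$, and its outer
terms are arbitrary derivations. This gives the decomposition \eqref{old1}.
For traceless $a,b,x,y$, adding
$\frac12n(a,b)\nu_2(x\circ y)-\frac13\la x,y\ra\nu_1([a,b])$ to
$\beta(a\ox x,b\ox y)$ gives
\[
\big(\tfrac13\la x,y\ra D_{a,b},\;\tfrac12[a,b]\ox(x\circ y)',\;
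-\tfrac12n(a,b)[V_x,V_y]\big),
\]
where $D_{a,b}=C_{[a,b]}-3E_{a,b}$. This is Tits's bracket, as given in
\cite[\S3]{BS}.

\section{Symmetrical constructions}\label{sec:sym}

In this section $(i,j,k)$ is a cyclic permutation of $(1,2,3)$ unless we say
otherwise.

\subsection{Trialities and their similarity algebras}

A \emph{triality} $W$ consists of three modules $W_1,W_2,W_3$, each with a
quadratic form $q$, and bilinear products $W_i\times W_j\to W_k$, written
$x*y=y*x$. We require that
\[
x*(x*y)=q(x)y,\qquad q(x*y)=q(x)q(y),\qquad q(x*y,z)=q(x,y*z)
\]
whenever $x,y,z$ lie in different modules.

A conic algebra gives a triality $W(\K)$ with $W_i=\K$, $q=n$ and
$a*b=\overline{ab}$ for $a\in W_i$, $b\in W_j$. For any
$\gamma_1,\gamma_2,\gamma_3\in\Phi$ we obtain another by multiplying the form
on $W_i$ by $\gamma_j\gamma_k$ and the product into $W_k$ by $\gamma_k$. Thus
indefinite and degenerate diagonal metrics are included in what follows.

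On $\J(W)=\sum\Phi e_i\ds\sum W_i$, with $1=e_1+e_2+e_3$, define for
$X=\sum\xi_ie_i+\sum x_i$
\begin{align*}
N(X)&=\xi_1\xi_2\xi_3-\textstyle\sum\xi_iq(x_i)+q(x_1*x_2,x_3),\\
X^\sharp&=\textstyle\sum(\xi_j\xi_k-q(x_i))e_i+\sum(x_j*x_k-\xi_ix_i).
\end{align*}
This is a cubic norm structure, with
$\la X,Y\ra=\sum\xi_i\eta_i+\sum q(x_i,y_i)$. Indeed, linearising the first
axiom of a triality gives $(x*y)*(x*z)=q(x,y*z)x-q(x)\,y*z$. With this,
$X^{\sharp\sharp}=N(X)X$ follows on expanding, and the other axioms are
immediate. The algebra of hermitian matrices is $H_3(\K)=\J(W(\K))$.

From \eqref{U}, for $x,y\in W_i$ and $z\in W_j$,
\[
e_i\circ x=0,\quad e_j\circ x=e_k\circ x=x,\quad x^2=q(x)(e_j+e_k),\quad
x\circ z=x*z,
\]
and
\begin{equation}\label{Peirce}
\begin{gathered}
V_{e_i,e_i}=V_{e_i},\qquad V_{e_i,e_j}=V_{x,e_i}=V_{e_i,x}=0,\qquad
V_{e_j,x}=V_{x,e_k},\\
V_{x,e_k}:\quad e_k\mapsto x,\quad y\mapsto q(x,y)e_j,\quad z\mapsto x*z,\quad
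e_i,\,e_j,\,W_k\mapsto0.
\end{gathered}
\end{equation}
These formulae also hold with $j$ and $k$ exchanged.

\begin{defn}
The \emph{similarity algebra} $\Sim W$ consists of the triples
$A=(A_1,A_2,A_3)$ with $A_i\in\End W_i$, each given together with a
\emph{multiplier} $\delta=\delta(A)\in\Phi^3$, such that for $x\in W_i$ and
$y\in W_j$
\begin{equation}\label{Sim}
q(A_ix,x)=(\delta_j+\delta_k)q(x),\qquad
A_k(x*y)=A_ix*y+x*A_jy-\delta_k\,x*y.
\end{equation}
\end{defn}

This is the infinitesimal analogue of the groups of similitudes in \cite{BT};
for isometries over rings see \cite{AG}. The elements with $\delta=0$ form
the triality algebra $\Tri W$, which contains all commutators. Each
$\sigma\in\Phi^3$ gives a central element of $\Sim W$, with $A_i=\sigma_i\id$
and $\delta_k=\sigma_i+\sigma_j-\sigma_k$. We call it a \emph{scalar triple}.

\begin{lemma}\label{lem:Str}
Extend $A\in\Sim W$ to $\J(W)$ by $Ae_i=\delta_ie_i$. Then every element of
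$\Str\J(W)$ can be written uniquely as
\[
A+\textstyle\sum_i(V_{w_i',e_j}+V_{w_i'',e_k})\qquad
(A\in\Sim W,\;\; w_i',w_i''\in W_i),
\]
and every such sum lies in $\Str\J(W)$.
\end{lemma}

\begin{proof}
Let $B\in\Str\J(W)$. Putting $x=e_i$ in \eqref{J2} shows that
$Be_i\in\Phi e_i+W_j+W_k$. By \eqref{Peirce} there is just one choice of the
$w_i',w_i''$ for which the remainder $A$ satisfies $Ae_i=\delta_ie_i$ with
$\delta_i\in\Phi$. Then $A^*e_i=\delta_ie_i$, so $A$ commutes with
$V_{e_i}=V_{e_i,e_i}$ by \eqref{J3}. Hence $A$ preserves $W_i$, which is the
image of $V_{e_j}V_{e_k}$. For $x\in W_i$ and $y\in W_j$ we have
\[
U_x(A1)=q(x)(\delta_je_k+\delta_ke_j),\qquad \{x,A1,y\}=\delta_k\,x*y,
\]
so \eqref{J2} gives \eqref{Sim}.

Conversely, let $A\in\Sim W$. Then $A^*$ acts on $W_i$ as
$\delta_j+\delta_k-A_i$. It is adjoint to $A$, it lies in $\Sim W$ with the
same multiplier, and $A^{**}=A$. Put $d=\delta_1+\delta_2+\delta_3$. The
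equations \eqref{Sim} give $AX\times X=(d-A^*)X^\sharp$. Linearising the same
equation for $A^*$ gives
\[
A(X^\sharp\times Y)+X^\sharp\times A^*Y=\big((d-A^*)X^\sharp\big)\times Y
=(AX\times X)\times Y.
\]
By \eqref{U}, this is the first condition in \eqref{Str}.
\end{proof}

In particular, for $x,y\in W_i$ the operator $V_{x,y}$ belongs to $\Sim W$.
Its multiplier is $\delta_i=0$, $\delta_j=\delta_k=q(x,y)$, and
\begin{equation}\label{Vxy}
V_{x,y}z=\begin{cases}q(x,y)z+q(y,z)x-q(x,z)y&(z\in W_i),\\
x*(y*z)&(z\in W_j\text{ or }W_k).\end{cases}
\end{equation}
Let $\varepsilon_i$ be the scalar triple with entry $2$ in place $i$ and $1$
elsewhere. By \eqref{Vxy} and \eqref{J3},
\begin{equation}\label{V1}
V_{x,x}=q(x)\varepsilon_i,\qquad
[A,V_{x,y}]=V_{Ax,y}+V_{x,Ay}-(\delta_j+\delta_k)V_{x,y}.
\end{equation}
For $x\in W_1$, $y\in W_2$, $z\in W_3$ we have $\{yxz\}=q(x,y*z)e_1$, and so
by \eqref{J1}
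\begin{equation}\label{V2}
\cyc V_{x,y*z}=\cyc V_{y*z,x}=2q(x,y*z)\id.
\end{equation}

We now describe $\Sim W(\K)$. If $S\sim a_1+a_2+a_3$, let
$\phi(S;a_1,a_2,a_3)$, or $\phi(S;a_i)$ for short, be given by
\[
A_i=S-L_{\bar a_j}-R_{a_k},\qquad \delta_i=-t(a_i).
\]

\begin{lemma}\label{lem:phi}
\emph{\textbf{(a)}} $\phi(S;a_i)\in\Sim W(\K)$, and every element of
$\Sim W(\K)$ with $\delta_1=0$ is of the form $\phi(S;0,a_2,a_3)$.

\emph{\textbf{(b)}} $\phi(-C_a;a,a,a)=-t(a)\id$. For $\lambda_i\in\Phi$,
$\phi(0;\lambda_i1)$ is the scalar triple with entries
$-(\lambda_j+\lambda_k)$.

\emph{\textbf{(c)}} $[\phi(S;a_i),\phi(S';b_i)]
=\phi\big([S,S']+\sum_{l\ne m}E_{a_l,b_m};\;Sb_i-S'a_i+[a_i,b_i]\big)$.

\emph{\textbf{(d)}} For $a,b\in W_1$ we have
$V_{b,a}=\phi(-E_{a,b};0,-a\bar b,-\bar ab)$, and similarly under cyclic
permutations.
\end{lemma}

\begin{proof}
\textbf{(a)} Let $S_1,S_2,S_3$ satisfy $S_i1=0$ and $n(S_iu,u)=0$, so that
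they commute with conjugation. Put $A_i=S_i-L_{\bar a_j}-R_{a_k}$ and
$\delta_i=-t(a_i)$. The first equation of \eqref{Sim} holds. The conjugate of
the second is
\begin{multline*}
S_k(uv)-(uv)a_i-\bar a_j(uv)\\
=(S_iu-\bar a_ju-ua_k)v+u(S_jv-\bar a_kv-va_i)+t(a_k)uv,
\end{multline*}
which reduces to
\begin{equation}\label{three}
S_k(uv)=(S_iu)v+u(S_jv)+[a_1+a_2+a_3,u,v].
\end{equation}
This proves the first statement.

Now let $A\in\Sim W(\K)$ have $\delta_1=0$. Put $a_1=0$, $a_2=-A_31$ and
$a_3=-\overline{A_21}$. Putting $x=y=1$ in \eqref{Sim} gives
$t(a_i)=-\delta_i$ and $A_11=-\bar a_2-a_3$. So the maps
$S_i=A_i+L_{\bar a_j}+R_{a_k}$ are of the kind just considered, and
\eqref{three} holds. Taking $u=1$ and then $v=1$ shows that they are equal.

\textbf{(b)} This is immediate. In (c) and (d), the companion conditions
needed for the right-hand sides follow from Lemmas \ref{lem:alt}(a),(c) and
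\ref{lem:conic}(a).

\textbf{(c)} Up to a scalar, $A_i=S+L_{a_j}-R_{a_k}$. If $S\sim c$, then
\begin{gather*}
[S,L_b]=L_{Sb}+E_{c,b},\qquad [S,R_b]=R_{Sb}-E_{c,b},\qquad
[L_a,R_b]=[R_a,L_b]=E_{a,b},\\
[L_a,L_b]=L_{[a,b]}-2E_{a,b},\qquad [R_a,R_b]=-R_{[a,b]}-2E_{a,b}.
\end{gather*}
Put $c=\sum a_l$, $c'=\sum b_l$ and $c_i=Sb_i-S'a_i+[a_i,b_i]$. The $i$th
component of the commutator is $[S,S']+L_{c_j}-R_{c_k}$ plus
\[
E_{c,b_j+b_k}+E_{a_j+a_k,c'}-2E_{a_j,b_j}-2E_{a_k,b_k}-E_{a_j,b_k}-E_{a_k,b_j}
=\textstyle\sum_{l\ne m}E_{a_l,b_m}.
\]
Since $t(c_j)=0$, this proves (c).

\textbf{(d)} The multipliers agree. The three components of the right-hand
side send $u$ to
\[
b(\bar au)+u(\bar ab),\qquad \bar b(au),\qquad (ua)\bar b.
\]
The last two are $b*(a*u)$ for $u\in W_2$ and $u\in W_3$. The first agrees
with \eqref{Vxy} by the linearisation of $b(\bar ab)=n(a,b)b-n(b)a$.
\end{proof}

\subsection{The triality construction}

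For two trialities $W$ and $W'$ define the Lie algebra
\[
L_0=\frac{\{(A,A')\in\Sim W\oplus\Sim W':\delta(A)+\delta(A')=0\}}
{\{(\sigma,-\sigma):\sigma\in\Phi^3\}}
\]
and the module
\[
L(W,W')=L_0\ds F_1(W_1\ox W_1')\ds F_2(W_2\ox W_2')\ds F_3(W_3\ox W_3'),
\]
where $F_i$ labels the summand. The remaining brackets are
\begin{align}
[(A,A'),F_i(x\ox x')]&=F_i(A_ix\ox x'+x\ox A_i'x'),\label{L1}\\
[F_i(x\ox x'),F_j(y\ox y')]&=F_k(x*y\ox x'*y'),\label{L2}\\
[F_i(x\ox x'),F_i(y\ox y')]&=\big(q(x',y')V_{y,x},\;-q(x,y)V_{x',y'}\big),
\label{L3}
\end{align}
with \eqref{L1} and \eqref{L2} extended by antisymmetry. We put
$L_3(\K_1,\K_2)=L(W(\K_1),W(\K_2))$.

\begin{theorem}\label{thm:tri}
For any two trialities, $L(W,W')$ is a Lie algebra, and exchange of the
factors is an isomorphism $L(W,W')\cong L(W',W)$.
\end{theorem}

\begin{proof}
By \eqref{V1}, $V_{x,y}+V_{y,x}=q(x,y)\varepsilon_i$. So in $L_0$ the
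right-hand side of \eqref{L3} equals $(-q(x',y')V_{x,y},\,q(x,y)V_{y',x'})$.
It also vanishes when $x=y$ and $x'=y'$. Hence the bracket is alternating, and
symmetric between $W$ and $W'$. By \eqref{Sim} and \eqref{V1}, $L_0$ acts by
derivations, because the terms containing $\delta(A)$ cancel those containing
$\delta(A')$. It remains to check the Jacobi identity on $x\ox x'$, $y\ox y'$
and $z\ox z'$.

Suppose that the first two lie in one summand and the third in another. On
the latter summand, \eqref{L2} shows that the commutator of $\ad F_i(x\ox x')$
and $\ad F_i(y\ox y')$ is
\[
-V_{x,y}\ox V_{x',y'}+V_{y,x}\ox V_{y',x'}
=q(x',y')V_{y,x}\ox1-q(x,y)\,1\ox V_{x',y'},
\]
in agreement with \eqref{L3}.

If all three lie in the same summand, the bracket of \eqref{L3} with
$z\ox z'$ is
\[
q(x',y')\big(q(z,x)y-q(y,z)x\big)\ox z'
+q(x,y)z\ox\big(q(z',x')y'-q(y',z')x'\big),
\]
whose cyclic sum is zero.

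If they lie in three different summands, \eqref{V2} shows that the cyclic sum
is a multiple of $(\id,-\id)$, which is zero in $L_0$.
\end{proof}

If $2$ is invertible, every multiplier belongs to exactly one scalar triple.
Then $L_0=\Tri W\oplus\Tri W'$ and we recover \eqref{old2}. Over a field of
characteristic $2$ the direct sum cannot be retained. The scalar triple
$\sigma=(0,1,1)$ then lies in both triality algebras, and $(\sigma,\sigma)$
would be a non-zero central element of \eqref{old2}, whereas the Lie algebra
of $E_8$ has no centre.

\begin{theorem}\label{thm:iso}
For any conic algebra $\K$ and any triality $W$ there is a natural isomorphism
$T(\K,\J(W))\cong L(W(\K),W)$. In particular, for any two conic algebras over
any commutative ring,
\[
T(\K_1,H_3(\K_2))\cong L_3(\K_1,\K_2)\cong T(\K_2,H_3(\K_1)).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:Str}, $\wT$ and $I$ each split into a diagonal part and
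three off-diagonal parts. The $i$th off-diagonal part of $\wT$ consists of the
triples $(0,m,V_{w',e_j}+V_{w'',e_k})$ with $m\in\K\ox W_i$ and
$(t\ox1)m=w'+w''$. That of $I$ is $\nu_2(W_i)$. Put
\[
G_i(a\ox w)=(0,\;a\ox w,\;t(a)V_{w,e_k}).
\]
Since $V_w=V_{w,e_j}+V_{w,e_k}$, we have
\begin{equation}\label{normal}
(0,m,V_{w',e_j}+V_{w'',e_k})\equiv G_i(m-1\ox w')\pmod I,
\end{equation}
and $G_i$ maps $\K\ox W_i$ bijectively onto this part of $T(\K,\J(W))$.

The diagonal part of $\wT$ consists of the triples
$\xi=(S,\sum a_i\ox e_i,B)$ with $S\sim\sum a_i$, $B\in\Sim W$ and
$\delta_i(B)=t(a_i)$. Define
\[
\Psi(\xi)=(\phi(S;a_i),B),\qquad \Psi(G_i(m))=-F_i(m).
\]
By Lemma \ref{lem:phi}(b), $\Psi$ vanishes on $\nu_1(a)$ and $\nu_2(e_i)$, so
it is well defined. Every element of $L_0$ has a representative with
$\delta_1=0$, so $\Psi$ is surjective by Lemma \ref{lem:phi}(a).

Suppose that $(\phi(S;a_i),B)=(-\sigma,\sigma)$. After subtracting
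$\nu_1(a_1)$ from $\xi$ we may assume that $a_1=0$, and hence
$\sigma_1=\sigma_2+\sigma_3$. Evaluating the components of $\phi(S;a_i)$ at
$1$ gives $a_2=\sigma_31$ and $a_3=\sigma_21$. It follows that $S=0$ and
$\xi=\nu_2(\sigma_3e_2+\sigma_2e_3)$. Thus $\Psi$ is bijective. Up to cyclic
permutation there are four kinds of bracket to compare, and we compute them
from \eqref{bracket}, \eqref{J3} and \eqref{Peirce}.

\medskip
\textbf{1.} Let $\xi'=(S',\sum b_i\ox e_i,B')$. By Lemma \ref{lem:conic}(a),
$[\xi,\xi']+\sum n(a_i,b_i)\nu_2(e_i)$ equals
\[
\Big([S,S']+\sum_{l\ne m}E_{a_l,b_m},\;
\sum_i(Sb_i-S'a_i+[a_i,b_i])\ox e_i,\;[B,B']\Big).
\]
By Lemma \ref{lem:phi}(c), its image is $[\Psi\xi,\Psi\xi']$.

\medskip
\textbf{2.} The middle term of $[\xi,G_i(b\ox w)]$ is
\[
\big(Sb-t(b)a_k-\bar a_jb-\bar a_kb\big)\ox w+b\ox Bw,
\]
and in the notation of \eqref{normal} its last term has $w'=-n(a_k,b)w$. Since
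$n(a_k,b)1-\bar a_kb-t(b)a_k=-ba_k$, the bracket is
\[
G_i\big((Sb-\bar a_jb-ba_k)\ox w+b\ox Bw\big),
\]
in agreement with \eqref{L1}.

\medskip
\textbf{3.} Let $u\in W_1$ and $v\in W_2$. Applying \eqref{J3} to
$V_{v,e_1}=V_{e_3,v}$ in both its forms gives
$[V_{u,e_3},V_{v,e_1}]=V_{u*v,e_1}=V_{u,v}$. Therefore
\[
[G_1(a\ox u),G_2(b\ox v)]=(0,\;ab\ox u*v,\;t(ab)V_{u*v,e_1})
\equiv-G_3(\overline{ab}\ox u*v),
\]
in agreement with \eqref{L2}.

\medskip
\textbf{4.} Let $u,v\in W_1$. Then $[V_{u,e_3},V_{v,e_3}]=0$, and
$[G_1(a\ox u),G_1(b\ox v)]$ equals
\[
\big(-q(u,v)E_{a,b},\;-q(u,v)(a\bar b\ox e_2+\bar ab\ox e_3),\;
-n(a,b)V_{u,v}\big).
\]
By Lemma \ref{lem:phi}(d) its image is $(q(u,v)V_{b,a},\,-n(a,b)V_{u,v})$,
which is \eqref{L3}.
\end{proof}

\subsection{The Vinberg construction}

Let $\D=(\K_1\ds\K_2)/\Phi(1,-1)$, with trace $t(a,u)=t(a)+t(u)$. An element
$(a,u)$ of $\D$ multiplies $\K_1\ox\K_2$ on either side as $a\ox1+1\ox u$
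does. Consider the pairs $(S,X)$ in which $S=(S_1,S_2)$ and $X$ is a
$3\times3$ matrix, subject to the following conditions.
\begin{enumerate}
\item The off-diagonal entries $x_{ij}=a_{ij}\ox u_{ij}$ lie in $\K_1\ox\K_2$,
and $x_{ji}=-\bar a_{ij}\ox\bar u_{ij}$.
\item The diagonal entries $(a_i,u_i)$ lie in $\D$ and have a common trace.
\item $S_1\sim\sum a_i$ and $S_2\sim\sum u_i$.
\end{enumerate}
Let $V_3(\K_1,\K_2)$ be the quotient of this module by the pairs in which
$S=(-C_a,-C_u)$ and $X$ is $(a,u)$ times the identity matrix.

Let $Y$ be a second such matrix, with entries $b_{ij}\ox v_{ij}$ and
$(b_i,v_i)$. The off-diagonal entries of $XY-YX$ have their usual meaning. We
take its $i$th diagonal entry to be
\[
([a_i,b_i],[u_i,v_i])+\sum_{l\ne i}
\big(-n(u_{il},v_{il})\,a_{il}\bar b_{il},\;
n(a_{il},b_{il})\,v_{il}\bar u_{il}\big)\in\D,
\]
whose image in $\K_1\ox\K_2$ is the usual entry. Put
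\[
E(X,Y)=\sum_{l\ne m}(E_{a_l,b_m},E_{u_l,v_m})
-\sum_{l<m}\big(n(u_{lm},v_{lm})E_{a_{lm},b_{lm}},\;
n(a_{lm},b_{lm})E_{u_{lm},v_{lm}}\big).
\]

\begin{theorem}\label{thm:Vin}
For any conic algebras, $V_3(\K_1,\K_2)$ is a Lie algebra isomorphic to
$L_3(\K_1,\K_2)$ under the bracket
\[
[(S,X),(S',Y)]=\big([S,S']+E(X,Y),\;SY-S'X+XY-YX\big),
\]
in which $S$ and $S'$ act on matrices entrywise.
\end{theorem}

\begin{proof}
If $\lambda$ is the common trace of the diagonal entries, send $(S,X)$ to
\[
\big(\phi(S_1;a_i)+\lambda\id,\;\phi(S_2;u_i)\big)
-F_1(x_{23})-F_2(x_{31})-F_3(x_{12}).
\]
As in Theorem \ref{thm:iso}, this map is well defined and surjective by Lemma
\ref{lem:phi}(a),(b). An element of the kernel is diagonal and has a
representative with $a_1=u_1=0$, so that $\lambda=0$. Evaluation at $1$ shows
that the other diagonal entries are multiples of $(1,-1)$. So $X=0$. Then
$S_1$ and $S_2$ are scalar operators which annihilate $1$, and so they vanish.

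The brackets of two diagonal elements agree by Lemma \ref{lem:phi}(c). The
image of a diagonal element acts on the summand $F_i$ by
$y\mapsto Sy+x_{jj}y-yx_{kk}$, as required. For off-diagonal elements in
different positions, matrix multiplication gives \eqref{L2}. For elements in
the same position, Lemma \ref{lem:phi}(d) applied to $V_{b,a}$ and $V_{u,v}$
turns \eqref{L3} into the stated diagonal entries and $E(X,Y)$.
\end{proof}

\section{The rows of the square}\label{sec:rows}

The descriptions of the first three rows in \cite[Theorem 3.2]{BS} remain true
over every ring. Let $\Con\J=\J_+\ds\Str\J\ds\J_-$ be the conformal (or
Tits--Kantor--Koecher) algebra. In it $\J_+$ and $\J_-$ are abelian, and
\[
[B,x_+]=(Bx)_+,\qquad [B,y_-]=-(B^*y)_-,\qquad [x_+,y_-]=V_{x,y}.
\]

\begin{theorem}
For any Jordan algebra $\J$ with a trace form,
\begin{gather*}
T(\K^{(1)},\J)\cong\Der\J,\qquad T(\K^{(2)},\J)\cong\Str\J/\Phi\id,\\
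T(\K^{(4)},\J)\cong\Con\J.
\end{gather*}
\end{theorem}

\begin{proof}
The three algebras $\K^{(r)}$ are $\Phi$, $\Phi\times\Phi$ and $M_2(\Phi)$.
They are associative and all their derivations are inner. So, using $\nu_1$,
we may take $S=0$. Using $\nu_2$, we may then remove the middle term when
$r=1$, and its component in $p^-\ox\J$ when $r=2,4$. This settles the case
$r=1$. For $r=4$, each class is now represented by a unique sum of elements
\[
\widehat B=(0,p^+\ox B1,B),\qquad x_+=(0,u_1^+\ox x,0),\qquad
y_-=(0,-u_1^-\ox y,0).
\]
For $r=2$ only $\widehat B$ occurs, and the one remaining relation is
$\widehat{\id}=\nu_1(p^+)\equiv0$. Finally, \eqref{Zorn} and \eqref{bracket}
give
\begin{gather*}
[\widehat B,\widehat{B'}]=\widehat{[B,B']},\qquad
[\widehat B,x_+]=(Bx)_+,\qquad [\widehat B,y_-]=(By-B1\circ y)_-,\\
[x_+,y_-]=(0,p^+\ox x\circ y,V_{x,y}),\qquad [x_\pm,y_\pm]=0.\qedhere
\end{gather*}
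\end{proof}

With $\J=H_3(\K)$, Theorem \ref{thm:Vin} therefore gives matrix models over
any ring for the algebras which \cite{BS} calls $\mathfrak{sa}(3,\K)$,
$\mathfrak{sl}(3,\K)$ and $\mathfrak{sp}(6,\K)$.

\section{Chevalley algebras and group schemes}\label{sec:types}

Over $\Q$, Tits's algebra $T(\K^{(r)},H_3(\K^{(r')}))$ is semisimple of the
following type \cite{Tits}.
\begin{center}
\medskip
\begin{tabular}{|c||c|c|c|c|}
\hline
$r\backslash r'$&1&2&4&8\\ \hline\hline
1&$A_1$&$A_2$&$C_3$&$F_4$\\ \hline
2&$A_2$&$A_2\oplus A_2$&$A_5$&$E_6$\\ \hline
4&$C_3$&$A_5$&$D_6$&$E_7$\\ \hline
8&$F_4$&$E_6$&$E_7$&$E_8$\\ \hline
\end{tabular}
\medskip
\end{center}
Let $G_{rr'}$ be the adjoint Chevalley group scheme over $\Z$ of this type.
Its Lie algebra is $\g_{rr'}=\Hom(Q,\Z)\ds\sum\Z x_\alpha$, where $Q$ is the
root lattice and the $x_\alpha$ are the root vectors of a Chevalley basis. We
now show that our construction does not degenerate at any prime.

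\begin{theorem}\label{thm:split}
If $(r,r')\ne(1,1)$, then $L_3(\K^{(r)},\K^{(r')})\cong\g_{rr'}\ox\Phi$ for
every commutative ring $\Phi$, naturally in $\Phi$.
\end{theorem}

\begin{proof}
By symmetry we may assume that $r\ge2$. Put $W=W(\K^{(r)})$,
$W'=W(\K^{(r')})$ and $L=L(W,W')$, and let $M=\sum F_i(W_i\ox W_i')$. Since
the modules are free, a pair $(A,A')$ which annihilates $M$ consists of
opposite scalar operators, and \eqref{Sim} then determines its multipliers.
Hence $L_0$ acts faithfully on $M$.

\medskip
\textbf{1.} \emph{Weights.} In a Euclidean plane take unit vectors
$\omega_1,\omega_2,\omega_3$ with sum zero. In an orthogonal plane take
$\theta_1,\theta_2,\theta_3$ of squared length $\frac23$ with sum zero. In
$W_i$, give $p^\pm$ the weight $\pm\omega_i$, and $u_l^\pm$ the weight
$\pm(\theta_l+\frac13(\omega_j-\omega_k))$. Denote this basis of $W_i$ by
$w_\lambda$ ($\lambda\in\Omega_i$). Then $\Omega_i$ consists of $r/2$
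orthonormal vectors and their negatives, and $w_\lambda,w_{-\lambda}$ is a
hyperbolic pair. If $\lambda\in\Omega_i$ and $\nu\in\Omega_j$, then
$\lambda\cdot\nu=\pm\frac12$, and by \eqref{Zorn}
\[
w_\lambda*w_\nu=\pm w_{\lambda+\nu}\ \text{ if }\lambda\cdot\nu=-\tfrac12,
\qquad w_\lambda*w_\nu=0\ \text{ if }\lambda\cdot\nu=\tfrac12.
\]
For $\lambda\in\Omega_i$ put $H_\lambda=V_{w_\lambda,w_{-\lambda}}$. By
\eqref{Vxy}, $H_\lambda$ multiplies $w_\nu$ by the integer
\begin{equation}\label{H}
\lambda\cdot\nu+1\quad(\nu\in\Omega_i),\qquad
\lambda\cdot\nu+\tfrac12\quad(\nu\notin\Omega_i).
\end{equation}

The algebra $\Sim W$ is graded by weights. Let $A$ have weight $\alpha\ne0$,
so that its multiplier is zero. By the first equation of \eqref{Sim}, $A_i=0$
unless $\alpha=\lambda+\nu$ with orthogonal $\lambda,\nu\in\Omega_i$, and in
that case $A_i$ agrees with some multiple $cV_{w_\lambda,w_\nu}$. The
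difference $A^\circ=A-cV_{w_\lambda,w_\nu}$ commutes with $H_\lambda$ by
\eqref{V1}. But $[H_\lambda,A^\circ]=A^\circ$ by \eqref{H}, so $A^\circ=0$.
This weight space is therefore free with basis $V_{w_\lambda,w_\nu}$.

Treat $W'$ in the same way, with weights $\Omega_i'$ in a space orthogonal to
the first. If $r'=1$, take $\Omega_i'=\{0\}$; then $\Sim W'$ consists of the
scalar triples. We have shown that each non-zero weight space of $L$ is free
on one element $x_\alpha$, defined over $\Z$. Either $\alpha=\lambda+\mu$ with
$\lambda\in\Omega_i$, $\mu\in\Omega_i'$ and $x_\alpha=\pm F_i(w_\lambda\ox
w_\mu')$, or $x_\alpha$ comes from $\Sim W$ or $\Sim W'$. We call $\alpha$
\emph{mixed} in the first case and \emph{pure} in the second. A pure weight is
a difference of mixed ones. Let $Q$ be the lattice generated by the weights.

\medskip
\textbf{2.} \emph{The root system.} Choose $\mu_i\in\Omega_i'$ with sum zero.
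Given $f\in\Hom(Q,\Phi)$, put
\[
A_iw_\lambda=f(\lambda+\mu_i)w_\lambda,\quad A_i'w_\mu'=f(\mu-\mu_i)w_\mu',
\quad \delta_i(A')=-\delta_i(A)=f(2\mu_i).
\]
These satisfy \eqref{Sim}, and $(A,A')$ multiplies $x_\alpha$ by $f(\alpha)$.
This embeds $\Hom(Q,\Phi)$ in the zero weight space of $L$. For $r=1,2,4,8$
the weights of $W(\K^{(r)})$ span a space of dimension $0,2,3,4$. So the rank
of $Q$ is the rank shown in the table. Over $\Q$ it follows from Theorem
\ref{thm:iso} that $\Hom(Q,\Q)$ is a Cartan subalgebra, and that the non-zero
weights form a root system of the stated type.

\medskip
\textbf{3.} \emph{A Chevalley basis.} Here we work over $\Z$. Let $h_\alpha$
be the function $\gamma\mapsto2\alpha\cdot\gamma/\alpha\cdot\alpha$. For a
mixed root $\alpha=\lambda+\mu$, \eqref{L3} shows that up to sign
$[x_\alpha,x_{-\alpha}]$ is $(H_{-\lambda},-H_\mu)$ if $r'\ge2$, and
$(2H_{-\lambda},-\varepsilon_i)$ if $r'=1$. For a pure root
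$\alpha=\lambda+\nu$, \eqref{V1} gives
\[
[V_{w_\lambda,w_\nu},V_{w_{-\nu},w_{-\lambda}}]=H_\lambda-H_{-\nu}.
\]
By \eqref{H} and faithfulness, the result is $\pm h_\alpha$ in each case.
Choose signs so that $[x_\alpha,x_{-\alpha}]=h_\alpha$, which is the coroot of
$\alpha$.

If $\alpha+\gamma$ is a root, write
$[x_\alpha,x_\gamma]=N_{\alpha,\gamma}x_{\alpha+\gamma}$. These integers
satisfy $N_{\alpha,\gamma}N_{-\alpha,-\gamma}=-(m+1)^2$, where $m$ is the
greatest integer such that $\gamma-m\alpha$ is a root \cite[Theorem
4.1.2]{Carter}. So $N_{\alpha,\gamma}=\pm1$ if $m=0$. The only other case is
$m=1$, which occurs when $r'=1$ and $\alpha,\gamma$ are orthogonal elements of
one $\Omega_i$. There \eqref{L3} gives $N_{\alpha,\gamma}=\pm2$. Hence the
$x_\alpha$ are the root vectors of a Chevalley basis.

\medskip
\textbf{4.} \emph{The zero weight space.} Over any $\Phi$, let $d$ be a
derivation of $L$ with $dh_\alpha=0$ and $dx_\alpha=f(\alpha)x_\alpha$ for all
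$\alpha$. Each $h_\alpha$ takes the value $1$ on some root, so
$[x_\alpha,x_{-\alpha}]=h_\alpha$ gives $f(-\alpha)=-f(\alpha)$. Any three
roots with sum zero include a pair with $N_{\alpha,\gamma}=\pm1$, so their
values under $f$ also have sum zero. By induction on height, $f$ extends to a
homomorphism $Q\to\Phi$.

The elements of weight zero in $L$ are pairs of diagonal operators, so this
applies to their adjoint maps. By faithfulness, the zero weight space is
exactly $\Hom(Q,\Phi)$.
\end{proof}

To pass to groups we need the following fact. Derivations of Chevalley
algebras are studied in \cite{Hog}; in our cases there is a short direct
argument.

\begin{lemma}\label{lem:der}
If $\Phi$ is a field and $(r,r')\ne(1,1)$, then $L=\g_{rr'}\ox\Phi$ has zero
centre and all its derivations are inner.
\end{lemma}

\begin{proof}
We keep the notation of the last proof. The centraliser of $M$ is graded,
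meets $L_0$ trivially and contains no mixed root vector. It is therefore zero,
and so is the centre. Let $p\ge0$ be the characteristic, and let $d$ be a
derivation of weight $\gamma\in Q$.

If $\gamma=0$, applying $d$ to $[h,x_\alpha]=h(\alpha)x_\alpha$ gives $dh=0$
for all $h\in\Hom(Q,\Phi)$. Then $d$ is inner by step 4 above. If
$\gamma\notin pQ$, choose $h$ with $h(\gamma)=1$. Then
$d=[\ad h,d]=-\ad(dh)$.

Let $0\ne\gamma=p\gamma'$ with $\gamma'\in Q$, and suppose that $dx_\alpha\ne0$
for a mixed root $\alpha$. Then $|\alpha+\gamma|^2\le2$. If $r'\ge2$, then
$|\alpha|=\sqrt2$ and $|\gamma|\ge2\sqrt2$, which forces $\gamma=-2\alpha$. If
$r'=1$, then $|\alpha|=1$, squared lengths in $Q$ are integers, and inner
products lie in $\frac12\Z$. So $p=2$, $|\gamma'|=1$ and
$5+4\alpha\cdot\gamma'\le2$, and again $\gamma=-2\alpha$. Thus $d$ annihilates
all the mixed root vectors except possibly one. By \eqref{L2} each is, up to
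sign, the bracket of two others, so $dM=0$. Then $dL_0$ centralises $M$, and
so $d=0$.
\end{proof}

\begin{theorem}\label{thm:group}
Let $\Phi$ be any commutative ring and let $(r,r')\ne(1,1)$. Let $L$ be either
\begin{enumerate}
\item $T(\K,\J)$, where $\K$ is a composition algebra of rank $r$ and the cubic
Jordan algebra $\J$ is a form of $H_3(\K^{(r')})$; or
\item $L(W,W')$, where $W$ and $W'$ are forms of $W(\K^{(r)})$ and
$W(\K^{(r')})$.
\end{enumerate}
Then $L$ is a form of $\g_{rr'}\ox\Phi$, and its construction commutes with
every extension of scalars. The identity component of the automorphism group
scheme of $L$ is an adjoint semisimple group scheme of the type shown in the
table, and its Lie algebra is $L$.
\end{theorem}

\begin{proof}
The modules $\wT(\K,\J)$ and $\Sim W$ are kernels of linear maps between
finitely generated projective modules, and $L$ is obtained from them by
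further kernels and cokernels. So its construction commutes with flat
extension of scalars. By Theorems \ref{thm:iso} and \ref{thm:split}, $L$ is a
form of $\g_{rr'}\ox\Phi$. For an arbitrary extension of scalars the natural
comparison map is bijective in the split case, by Theorem \ref{thm:split}, and
hence in general by faithful flatness.

Put $G=G_{rr'}$, and let $\Aut\g$ be the automorphism group scheme of
$\g=\g_{rr'}$ over $\Z$. The kernel of $\Ad:G\to\Aut\g$ is the centre of $G$
\cite[Proposition 3.3.8]{Conrad}, which is trivial. By Lemma \ref{lem:der},
$\Ad$ induces an isomorphism of Lie algebras on each geometric fibre. So each
fibre of $\Aut\g$ is smooth, with the fibre of $G$ as its identity component.

A morphism of finitely presented schemes whose source is flat over the base
is an open immersion if it is one on every fibre \cite[17.9.5]{EGA}. Hence $G$
is the open subgroup of $\Aut\g$ formed by the identity components of the
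fibres. In particular it is normal. Twisting by the $\Aut\g$-torsor of
isomorphisms from $\g\ox\Phi$ to $L$ gives a form of $G$ which is the identity
component of $\Aut L$ and has Lie algebra $L$.
\end{proof}

For $r=r'=8$ the forms $\J$ are the Albert algebras \cite{GPR}. So
\eqref{bracket} gives a Lie algebra of type $E_8$ from, for example, an
octonion division algebra and an Albert division algebra over a field of
characteristic $2$ or $3$. Over $\Z$ we may take both composition algebras to
be Coxeter's ring $\mathcal O$ of integral octonions. Then
$L_3(\mathcal O,\mathcal O)$ is an explicit lattice in the compact real form
of $E_8$ with good reduction at every prime; for the existence of such
lattices see \cite{Gross}.

Finally, consider the excluded corner. If $2$ is invertible,
$L_3(\Phi,\Phi)=\mathfrak{so}(3,\Phi)$ has type $A_1$. Over a field of
characteristic $2$, no choice of $L_0$ can give this type. The relations
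\eqref{L2} provide non-zero elements with $[F_i,F_j]=F_k$, so the algebra is
not solvable. But the Lie algebras $\mathfrak{sl}_2$ and $\mathfrak{pgl}_2$ of
the groups of type $A_1$ are both solvable in characteristic $2$.

\appendix
\section{Identities in alternative algebras}

Every algebra satisfies Teichm\"uller's identity
\begin{equation}\label{Teich}
[ab,c,u]-[a,bc,u]+[a,b,cu]=a[b,c,u]+[a,b,c]u.
\end{equation}
Bruck and Kleinfeld \cite{BK} proved that in every alternative ring the
function
\[
f(a,b,c,u)=[ab,c,u]-b[a,c,u]-[b,c,u]a
\]
is alternating and satisfies
\begin{equation}\label{BK}
f(a,b,c,u)=[[a,b],c,u]+[[c,u],a,b].
\end{equation}

\begin{lemma}\label{lem:alt}
The following hold in any conic algebra.

\emph{\textbf{(a)}} $-C_a\sim3a$ and $-E_{a,b}\sim[a,b]$.

\emph{\textbf{(b)}} $E_{a,bc}+E_{b,ca}+E_{c,ab}=-C_{[a,b,c]}$.

\emph{\textbf{(c)}} If $S\sim a$ and $S'\sim a'$, then
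$[S,S']+E_{a,a'}\sim Sa'-S'a$.

\emph{\textbf{(d)}} If $S\sim a$, then
$[S,E_{b,c}]=E_{Sb,c}+E_{b,Sc}+C_{[a,b,c]}+E_{a,[b,c]}$.
\end{lemma}

\begin{proof}
The condition $n(Su,u)=0$ is preserved by commutators. It holds for $C_a$
because $n(au,u)=n(ua,u)$, and for $E_{a,b}$ because
$n(a(bu),u)=n(bu,\bar au)=t(ab)n(u)$. So only the product rules need proof.

\textbf{(a)} Expanding gives
\[
[uv,a]-[u,a]v-u[v,a]=[u,v,a]-[u,a,v]+[a,u,v]=3[a,u,v].
\]
By \eqref{BK},
\[
[uv,a,b]-[u,a,b]v-u[v,a,b]=f(v,u,a,b)+[[u,v],a,b]=-[[a,b],u,v].
\]

\textbf{(b)} The equation $f(c,a,b,u)+f(c,u,b,a)=0$ reads
\[
[ca,b,u]-[a,b,cu]=-a[b,c,u]-u[a,b,c].
\]
Adding \eqref{Teich} gives $[ab,c,u]+[bc,a,u]+[ca,b,u]=[[a,b,c],u]$.

\textbf{(c)} Put $\Delta_S(b,c,u)=S[b,c,u]-[Sb,c,u]-[b,Sc,u]-[b,c,Su]$. From
$S\sim a$ and \eqref{Teich},
\begin{equation}\label{Delta}
\begin{split}
\Delta_S(b,c,u)&=[a,b,c]u+[a,bc,u]-b[a,c,u]-[a,b,cu]\\
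&=[ab,c,u]-a[b,c,u]-b[a,c,u].
\end{split}
\end{equation}
Hence $[S,S'](uv)-([S,S']u)v-u([S,S']v)$ equals
\[
[Sa'-S'a,u,v]+\Delta_S(a',u,v)-\Delta_{S'}(a,u,v)=[Sa'-S'a+[a,a'],u,v].
\]
Now use (a).

\textbf{(d)} Since $\Delta_S$ is alternating, \eqref{Delta} and (a) give
\begin{align*}
\Delta_S(b,c,u)=\Delta_S(u,b,c)&=E_{b,c}(au)-aE_{b,c}u-u[a,b,c]\\
&=[[a,b,c],u]+[a,[b,c],u].\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:conic}
The following hold in any conic algebra.

\emph{\textbf{(a)}} $t(a)b-t(b)a-2\bar ab=[a,b]-n(a,b)1$.

\emph{\textbf{(b)}} The scalar $\kappa=t(a)t(b)t(c)-t(bac)$ is invariant under
cyclic permutations of $a,b,c$, and
\begin{gather*}
n(a,\bar bc)+n(a,b)t(c)=\kappa,\\
t(a)\bar bc+n(c,a)b+\bar b(\bar ca)+\bar c(\bar ab)=\kappa1-[a,b,c].
\end{gather*}
\end{lemma}

\begin{proof}
\textbf{(a)} This is a rearrangement of $ab+ba=t(a)b+t(b)a-n(a,b)1$.

\textbf{(b)} Since $t$ vanishes on commutators and associators, $t(bac)$ is
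well defined and cyclically invariant. The first equation follows from
$n(a,\bar bc)=n(ba,c)=t(ba)t(c)-t(bac)$. For the second, use
\[
t(a)c+\bar ca=ac+n(a,c)1,\qquad \bar c(\bar ab)=\overline{ac}\,b-[a,b,c].
\]
The left-hand side becomes
\[
\bar b(ac)+\overline{ac}\,b+n(a,c)t(b)1-[a,b,c]
=\big(n(b,ac)+n(a,c)t(b)\big)1-[a,b,c],
\]
and the scalar here is $\kappa$ because $n(b,ac)=t(b)t(ac)-t(bac)$.
\end{proof}

\end{document}
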